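\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{lma}{Lemma}[section]
\newtheorem{thm}[lma]{Theorem}
\newtheorem{prop}[lma]{Proposition}
\newtheorem{df}[lma]{Definition}
\newtheorem{rem}[lma]{Remark}
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Aut}{\mathrm{Aut}}

\title{Explicit Rokhlin towers for restrictions of circle actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gardella proved that if a separable unital $C^*$-algebra absorbs $M_{n^\infty}$, then the Rokhlin property passes from a circle action on it to the subgroup $\Z_n$. We give a short, self-contained proof, in which the Rokhlin projections come from one formula. It uses no crossed products, dual actions or absorption theorems.

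The same argument removes the separability assumption. It also shows that if one circle action on a separable unital $C^*$-algebra restricts to a Rokhlin action of $\Z_n$, then so does every Rokhlin action of the circle on that algebra.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The Rokhlin property is a strong form of freeness for group actions on $C^*$-algebras. Izumi developed it for finite groups in \cite{Izu}, and Hirshberg and Winter extended it to compact groups in \cite{HW}. Unlike freeness of an action on a space, it can be lost on passing to a subgroup. The rotation action of $\T$ on $C(\T)$ has it, but its restrictions to nontrivial finite subgroups do not, for want of projections. Gardella showed that UHF-absorption removes all obstructions: if $A$ is separable, unital and absorbs $M_{n^\infty}$, then every Rokhlin action of $\T$ on $A$ restricts to a Rokhlin action of $\Z_n$ (see Theorem~3.19 in \cite{Gar}). Our purpose is to give a direct proof of this theorem.

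The proof in \cite{Gar} takes place in the crossed product $A\rtimes\Z_n$. The dual action is first shown to be strongly approximately inner. Theorem~3.3 in \cite{HW} supplies a pointwise fixed copy of $M_n$ in the central sequence algebra of $A$. After an identification of relative commutants, Lemma~3.10 in \cite{Izu} shows that the dual action is approximately representable, and Izumi's duality (Lemma~3.8 in \cite{Izu}) gives the conclusion.

Later work provides a second route. The restriction has finite Rokhlin dimension with commuting towers (see Section~3 of \cite{GarDim}), and Gardella and Lupini proved in \cite{GL} that this implies the Rokhlin property for an action of a finite group $G$ on an $M_{|G|^\infty}$-absorbing algebra. Their result is more general, and it rests on an equivariant absorption theorem; see also \cite{SzaAbs}.

Here we write the projections down. Choose a unital, almost central copy of $M_n$ in $A$, with matrix units $E_{j,k}$. It need not be invariant under the action $\alpha$. For each $n$-th root of unity $\mu$, define $f_\mu\colon\T\to A$ by
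\[
f_\mu(\zeta)=\frac1n\sum_{j,k=1}^n(\mu\zeta)^{j-k}\,\alpha_\zeta^{-1}(E_{j,k}).
\]
Substituting a Rokhlin unitary for the variable $\zeta$ turns these $n$ functions into a Rokhlin tower for $\Z_n$. None of the results quoted above is needed to verify this.

Both ingredients of the formula have a history. Working in a copy of $C(G,A)$ inside the sequence algebra, and twisting an almost central embedding by the action, is the idea of Hirshberg and Winter's proof of Theorem~3.3 in \cite{HW}. It reappears in \cite{SzaUCT} and is developed systematically in \cite{BS}. The scalar matrices $\frac1n((\mu\zeta)^{j-k})_{j,k}$ are the projections onto a discrete Fourier basis. They are also the eigenprojections of the companion matrix of $X^n-\zeta^n$, the familiar device for extracting an $n$-th root with the help of $M_n$, and they take over the role of Izumi's Lemma~3.10. Our contribution is to apply the twist to this moving basis. This yields the tower itself, so the passage to the dual action and back disappears, as does the diagonal argument (Lemma~2.4 in \cite{HW}) behind the fixed central copy of $M_n$.

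\vspace{0.3cm}

The remainder of the Introduction fixes notation. Section~2 contains the definitions and two standard facts about sequence algebras, with their proofs. In Section~3 we prove the restriction theorem (Theorem~\ref{main}). We then show that the loops of projections used in its proof are also necessary for its conclusion (Proposition~\ref{converse}).

\subsection{Notation and preliminaries}
We write $\T$ for the unit circle and $\Z_n=\{\mu\in\T\colon\mu^n=1\}$, both with multiplicative notation. Actions are point-norm continuous, homomorphisms preserve adjoints, and $[a,b]=ab-ba$. The restriction of a circle action $\alpha$ to $\Z_n$ is denoted by $\alpha|_n$.

Let $A$ be a unital $C^*$-algebra. It \emph{absorbs} $M_{n^\infty}=M_n\otimes M_n\otimes\cdots$ if $A\cong A\otimes M_{n^\infty}$. A \emph{partition of unity} in $A$ is a finite family of projections with sum $1$; such projections are automatically orthogonal. The sequence algebra is $A_\infty=\ell^\infty(\N,A)/c_0(\N,A)$, in which the class of $(a_m)_{m\in\N}$ has norm $\limsup_m\|a_m\|$. An automorphism of $A$ acts termwise on $A_\infty$, and we keep the same symbol for it. We regard $A$ as the subalgebra of constants both in $A_\infty$ and in $C(\T,A)$.

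\section{The Rokhlin property: evaluation and lifting}

We work with the same notions as in Definitions~2.1 and~2.3 in \cite{Gar}.

\begin{df}\label{RP}
Let $A$ be a unital $C^*$-algebra.
\begin{enumerate}
\item An action $\alpha\colon\Z_n\to\Aut(A)$ has the \emph{Rokhlin property} if, whenever $F\subseteq A$ is finite and $\ep>0$, some partition of unity $(e_\mu)_{\mu\in\Z_n}$ in $A$ satisfies
\[
\|\alpha_\lambda(e_\mu)-e_{\lambda\mu}\|<\ep\quad\text{and}\quad\|[e_\mu,a]\|<\ep
\qquad(\lambda,\mu\in\Z_n,\ a\in F).
\]
\item An action $\alpha\colon\T\to\Aut(A)$ has the \emph{Rokhlin property} if, whenever $F\subseteq A$ is finite and $\ep>0$, some unitary $u\in A$ satisfies
\[
\|\alpha_\lambda(u)-\lambda u\|<\ep\quad\text{and}\quad\|[u,a]\|<\ep
\qquad(\lambda\in\T,\ a\in F).
\]
\end{enumerate}
\end{df}

The first lemma says that $A$-valued functions on the circle can be evaluated at a Rokhlin unitary; compare the proof of Theorem~3.3 in \cite{HW}.

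\begin{lma}\label{evaluation}
Let $A$ be a separable unital $C^*$-algebra, and let $\alpha\colon\T\to\Aut(A)$ have the Rokhlin property. For $\lambda\in\T$, define an automorphism $\gamma_\lambda$ of $C(\T,A)$ by
\[
\gamma_\lambda(f)(\zeta)=\alpha_\lambda(f(\lambda\zeta)).
\]
Then there is a homomorphism $\Phi\colon C(\T,A)\to A_\infty$ which is the identity on $A$ and satisfies $\Phi\circ\gamma_\lambda=\alpha_\lambda\circ\Phi$ for all $\lambda\in\T$.
\end{lma}
\begin{proof}
Apply Definition~\ref{RP}(2) to the first $m$ terms of a dense sequence in $A$, with $\ep=1/m$. The resulting unitaries define a unitary $u\in A_\infty$ which commutes with $A$ and satisfies $\alpha_\lambda(u)=\lambda u$ for all $\lambda\in\T$. Let $z\in C(\T)$ be the identity function. Since $C(\T,A)=C(\T)\otimes_{\max}A$, there is a homomorphism $\Phi$ with $\Phi(z^ka)=u^ka$ for $k\in\Z$ and $a\in A$. Both $\Phi\circ\gamma_\lambda$ and $\alpha_\lambda\circ\Phi$ send $z^ka$ to $\lambda^ku^k\alpha_\lambda(a)$, so they agree.
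\end{proof}

The second lemma is well known. We prove it to keep the argument self-contained.

\begin{lma}\label{lifting}
Let $A$ be a unital $C^*$-algebra. Every partition of unity $e_1,\ldots,e_n$ in $A_\infty$ is represented by a sequence of partitions of unity in $A$.
\end{lma}
\begin{proof}
Represent $h=\sum_j je_j$ by self-adjoint elements $h_m\in A$. Since $\prod_j(h-j)=0$, the spectrum of $h_m$ lies within $1/3$ of $\{1,\ldots,n\}$ for large $m$. Choose continuous functions $g_j\colon\R\to[0,1]$ equal to $\delta_{j,k}$ on $[k-\frac13,k+\frac13]$, for $j,k=1,\ldots,n$. Then $(g_j(h_m))_{m\in\N}$ represents $g_j(h)=e_j$, and $g_1(h_m),\ldots,g_n(h_m)$ is a partition of unity for large $m$. For the finitely many other $m$, use $1,0,\ldots,0$ instead.
\end{proof}

\section{Restrictions to the roots of unity}

The strategy is easiest to see for the rotation action on $C(\T,M_{n^\infty})$. There one needs a loop of projections whose $n$ rotates add up to $1$. Such a loop already exists in $M_n$, and it becomes almost central when placed in a distant tensor factor. For a general action $\alpha$ we use the same loop, apply $\alpha_\zeta^{-1}$ to its value at $\zeta$, and evaluate using Lemma~\ref{evaluation}.

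\begin{lma}\label{loop}
For $\zeta\in\T$, the matrix $p(\zeta)=\frac1n\left(\zeta^{j-k}\right)_{j,k=1}^n\in M_n$ is a projection, and $\sum_{\mu\in\Z_n}p(\mu\zeta)=1$.
\end{lma}
\begin{proof}
The matrix $p(\zeta)$ is the orthogonal projection onto the line spanned by $(\zeta,\zeta^2,\ldots,\zeta^n)$. The second claim holds because $\frac1n\sum_{\mu\in\Z_n}\mu^{j-k}=\delta_{j,k}$ when $|j-k|<n$.
\end{proof}

We can now prove Theorem~3.19 in \cite{Gar}.

\begin{thm}\label{main}
Let $n\in\N$, and let $A$ be a separable unital $C^*$-algebra which absorbs $M_{n^\infty}$. If $\alpha\colon\T\to\Aut(A)$ has the Rokhlin property, then so does $\alpha|_n$.
\end{thm}
\begin{proof}
Fix a finite set $F\subseteq A$ and $\ep>0$, and let $K=\bigcup_{\zeta\in\T}\alpha_\zeta(F)$. Identify $A$ with $A\otimes M_n\otimes M_n\otimes\cdots$. Since $K$ is compact, there is $r$ such that every element of $K$ has distance less than $\ep/2$ from $A\otimes M_n^{\otimes r}\otimes 1$. Placing the loop of Lemma~\ref{loop} in the next tensor factor gives a continuous projection-valued function $p\colon\T\to A$ with
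\begin{equation}\label{eq:loop}
\sum_{\mu\in\Z_n}p(\mu\zeta)=1\quad\text{and}\quad\|[p(\zeta),b]\|<\ep
\qquad(\zeta\in\T,\ b\in K).
\end{equation}

For $\mu\in\Z_n$, define a projection $f_\mu\in C(\T,A)$ by
\[
f_\mu(\zeta)=\alpha_\zeta^{-1}(p(\mu\zeta)).
\]
By \eqref{eq:loop}, these projections add up to $1$, and for $a\in F$ we have
\[
\|[f_\mu,a]\|=\max_{\zeta\in\T}\|[p(\mu\zeta),\alpha_\zeta(a)]\|<\ep.
\]
Let $\gamma$ and $\Phi$ be as in Lemma~\ref{evaluation}. For $\lambda\in\Z_n$ and $\zeta\in\T$,
\[
\gamma_\lambda(f_\mu)(\zeta)=\alpha_\lambda\big(\alpha_{\lambda\zeta}^{-1}(p(\mu\lambda\zeta))\big)=f_{\lambda\mu}(\zeta).
\]

The elements $e_\mu=\Phi(f_\mu)$ therefore form a partition of unity in $A_\infty$ with
\[
\alpha_\lambda(e_\mu)=e_{\lambda\mu}\quad\text{and}\quad\|[e_\mu,a]\|<\ep
\qquad(\lambda,\mu\in\Z_n,\ a\in F).
\]
Represent it by a sequence of partitions of unity in $A$, using Lemma~\ref{lifting}. Every sufficiently late term satisfies the finitely many inequalities in Definition~\ref{RP}(1).
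\end{proof}

The rest of this section records two by-products of the proof.

\begin{rem}
Theorem~\ref{main} holds without separability. Choose $p$ as before, and let $B\subseteq A$ be the $C^*$-subalgebra generated by the $\alpha$-orbits of the elements of $F\cup p(\T)$. It is separable and invariant, and it contains $1$. The proof of Lemma~\ref{evaluation}, applied to a dense sequence in $B$, gives an equivariant homomorphism $\Phi\colon C(\T,B)\to A_\infty$ which is the identity on $B$. Since each $f_\mu$ takes values in $B$, the rest of the proof is unchanged.
\end{rem}

Absorption of $M_{n^\infty}$ served only to produce a loop satisfying \eqref{eq:loop}. Absorption is known to be necessary for several classes of algebras; see Theorem~3.20 in \cite{Gar}. The existence of the loops is necessary in general.

\begin{prop}\label{converse}
Let $A$ be a separable unital $C^*$-algebra, let $\alpha\colon\T\to\Aut(A)$ have the Rokhlin property, and let $n\in\N$. The following are equivalent:
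\begin{enumerate}
\item $\alpha|_n$ has the Rokhlin property;
\item $\beta|_n$ has the Rokhlin property for some action $\beta\colon\T\to\Aut(A)$;
\item for every compact set $K\subseteq A$ and every $\ep>0$, there is a continuous projection-valued function $p\colon\T\to A$ satisfying \eqref{eq:loop}.
\end{enumerate}
In particular, whether (1) holds depends only on $A$ and $n$.
\end{prop}
\begin{proof}
Clearly (1) implies (2), and the proof of Theorem~\ref{main} shows that (3) implies (1).

Assume (2). Choose partitions of unity $(e_\mu^{(m)})_{\mu\in\Z_n}$ as in Definition~\ref{RP}(1) for $\beta|_n$, the first $m$ terms of a dense sequence in $A$, and the tolerance $1/m$. We first make these towers exact. Set
\[
v_m=\sum_{\mu\in\Z_n}\overline{\mu}\,e_\mu^{(m)}\quad\text{and}\quad
x_m=\frac1n\sum_{\lambda\in\Z_n}\overline{\lambda}\,\beta_\lambda(v_m).
\]
Then $v_m$ is a unitary with $v_m^n=1$. Moreover, $\|x_m-v_m\|\to0$, and $\beta_\lambda(x_m)=\lambda x_m$ for $\lambda\in\Z_n$. For large $m$, the element $w_m=x_m(x_m^*x_m)^{-1/2}$ is thus a unitary with $\beta_\lambda(w_m)=\lambda w_m$ for $\lambda\in\Z_n$, and $\|w_m-v_m\|\to0$.

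Fix a continuous function $g\colon\T\to[0,1]$ which equals $1$ near $1$ and vanishes near the other points of $\Z_n$, and put $q_m=g(w_m)$. The spectrum of $w_m$ eventually lies in any given neighborhood of $\Z_n$. Hence, for large $m$, the element $q_m$ is a projection and
\[
\sum_{\mu\in\Z_n}\beta_\mu(q_m)=\sum_{\mu\in\Z_n}g(\mu w_m)=1.
\]
Since $g(v_m)=e_1^{(m)}$, we have $\|q_m-e_1^{(m)}\|\to0$. It follows that $\|[q_m,b]\|\to0$ for all $b\in A$, and the convergence is uniform on the compact set $\bigcup_{\zeta\in\T}\beta_\zeta(K)$. Therefore $p(\zeta)=\beta_\zeta(q_m)$ satisfies \eqref{eq:loop} once $m$ is large enough.
\end{proof}

\end{document}
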